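# Stable perfectly matched layers for every anisotropic elastic medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard perfectly matched layers (PMLs) have exponentially growing solutions in many anisotropic solids. We prove that every homogeneous anisotropic elastic medium admits a local, exactly matched layer of finite width that is exponentially stable in time. For a class of radial, frequency-shifted layers we find the necessary and sufficient stability condition. It compares the steepness of the profile with the Stroh eigenvalues of the medium, and it can always be met. We also treat free surfaces and scatterers, bound the truncation error, and prove all-time stability of a fully discrete scheme. The main tool is a linear differential equation for the resolvent in the deformation parameter.

## 1. Introduction

A PML [5] truncates a wave problem by a complex change of coordinates. Halla [15] gave a general convergence theory for radial layers in scalar resonance problems. He named elasticity as a next goal, and pointed to the difficulties caused by anisotropy and to the scarcity of time-domain results. We address these three issues together.

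**Previous results.**

- Bécache, Fauqueux and Joly [3] proved that Cartesian layers are unstable if some wave has phase and group velocities with normal components of opposite sign. Many solids carry such *backward waves*. Remedies include giving up perfect matching [26] and stabilizing only the modes resolved by a given mesh [11]; see the review [12]. For time-harmonic anisotropic elasticity there are nonlocal truncations [22].
- For the *scalar* anisotropic equation, a special change of variables gives stable layers [9], and Halla [16] analysed radial layers in the frequency domain.
- Halla, Kachanovska and Wess [17] studied the scalar equation in the plane in the time domain. They proved that the usual radial layer is unstable, because of essential spectrum in the right half-plane. They proposed a frequency shift with an untruncated layer, seeking a remedy that is not specific to the scalar problem.
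- Time-domain stability or convergence theorems exist for isotropic models, for example [4, 7, 10, 18]. Exponential accuracy at high frequency is known for the Helmholtz equation [2, 14].

To my knowledge, no PML had been proved stable for general anisotropic elasticity.

**New results.** Theorem 1 gives such a layer, with a sharp stability criterion. It concerns the variable-coefficient problem on a bounded domain and assumes nothing about the slowness surface. Theorem 2 covers free surfaces and scatterers, Theorem 3 gives convergence, and Theorem 4 treats discretization.

**Idea.** Backward waves may be amplified locally, so we do not look for a decreasing energy. Our layer ends in an exact complex dilation, which on its own gives a damped wave equation, as noted in [17]. At frequency $s$, the layer differs from this dilation by a compactly supported deformation of size $O(1/|s|)$. Along the deformation the resolvent obeys a *linear* differential inequality with rate $O(|s|)$. So it changes only by a bounded factor.

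The use of real deformations and analytic continuation goes back to [1, 19]. Differential inequalities for resolvents are familiar from Mourre's method [25].

## 2. Setting and results

### 2.1 Media

Let $n\ge2$ and $B_r=\{|x|<r\}\subset\mathbb R^n$. Fields take values in $\mathbb C^m$, and $\nabla u$ is an $m\times n$ matrix. The pairings $(u,v)=\int u\cdot v$ and $A:B=\sum A_{ij}B_{ij}$ are **bilinear**, and $\|\cdot\|$ is the $L^2$ norm.

A *medium* consists of:

- an unbounded Lipschitz domain $\Omega$, with $\Omega\cap B_r$ a connected Lipschitz domain for $r\ge2$;
- a relatively open clamped part $\Sigma\subset\partial\Omega$, the rest of the boundary being traction-free;
- a measurable density $\rho$, bounded above and below by positive constants;
- a bounded measurable field $\mathsf C$ of real symmetric linear maps on $m\times n$ matrices.

On $V=\{u\in H^1(\Omega):u|_\Sigma=0\}$ put $q(u,v)=\int\mathsf C\nabla u:\nabla v$ and $M(u,v)=(\rho u,v)$. We require
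$$q(u,\bar u)\ge c_0\|\nabla u\|^2,\qquad c_0>0.\tag{1}$$
In elasticity this is Korn's inequality. It holds for uniformly positive elasticity tensors in the whole space, in a half-space, and in their compact Lipschitz perturbations [20].

A medium is *conical* if it is invariant under all dilations $x\mapsto tx$, $t>0$. Examples are a homogeneous space, a half-space with a free surface, and two welded half-spaces. We always assume that the medium agrees outside $B_1$ with a conical medium, its *background*, and that (1) holds for both.

### 2.2 The layer

Fix $\gamma,\sigma>0$ and $R_1>2$. Let $\alpha$ be a nondecreasing $C^1$ function with $\alpha=0$ on $[0,2]$ and $\alpha=\sigma$ on $[R_1,\infty)$. With $r=|x|$ and Laplace variable $s$, we use the radial [8], frequency-shifted [21] stretching
$$Z_s(x)=\Big(1+\frac{\alpha(r)}{s+\gamma}\Big)x .$$
Put $\beta=\alpha+r\alpha'$, $\Pi=xx^{\mathsf T}/r^2$ and $\Pi^\perp=I-\Pi$. The Jacobian is
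$$J(s)=\tilde d\,\Pi^\perp+d\,\Pi,\qquad \tilde d=1+\frac{\alpha}{s+\gamma},\qquad d=1+\frac{\beta}{s+\gamma}.$$
For a matrix field $J$ define
$$q_J(u,v)=\int\mathsf C(\nabla u\,J^{-1}):(\nabla v\,J^{-1})\det J,\qquad M_J(u,v)=\int\rho\,u\cdot v\det J .$$

The computational domain $D$ is any bounded open set containing $B_{R_1+1}$, for instance a box, or else $D=\mathbb R^n$. Let $R\le\infty$ be the largest radius with $B_R\subset D$, and let $V_D=\{u\in V:u=0\text{ a.e. outside }D\}$. The PML operator is
$$L(s)=L_D(s)=q_{J(s)}+s^2M_{J(s)}:V_D\to V_D'.$$

Its coefficients are rational in $s$, with poles in $(-\infty,-\gamma]$. It therefore defines a local evolution system with finitely many auxiliary fields. For $n=3$ the system is
$$\begin{aligned}
&\rho\,\partial_t^2\big(u+(2\alpha+\beta)w_1+(\alpha^2+2\alpha\beta)w_2+\alpha^2\beta w_3\big)=\operatorname{div}(T+\Xi)+f,\\
&T=\mathsf C(\nabla u-\Theta),\qquad(\partial_t+\gamma+\beta)\Theta=r\alpha'\,\nabla u\,\Pi,\\
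&(\partial_t+\gamma)\Xi=T(\beta\Pi^\perp+\alpha\Pi),\qquad(\partial_t+\gamma)w_j=w_{j-1},\quad w_0=u .
\end{aligned}$$
In any dimension, eliminating the auxiliary fields gives, for all $v\in V_D$,
$$(\rho\ddot u+\rho_1\dot u+\rho_0u+\mathsf m*u,\,v)+(\mathsf C\nabla u+\mathsf K*\nabla u,\,\nabla v)=(f,v)+(g,\nabla v).\tag{2}$$
Here $\rho_0,\rho_1$ are bounded and $*$ is convolution in time. The kernels $\mathsf m,\mathsf K,\dot{\mathsf K}$ are $O(e^{-\gamma t/2})$ uniformly in $x$. Nonzero $L^2$ initial values of the auxiliary fields add exponentially decaying terms to $f$ and $g$, so they are included in (2).

Let $E(t)=\|\dot u\|^2+\|u\|_{H^1}^2$. We call (2) *stable with rate* $\kappa$ if, for all initial data and forcing,
$$\sup_{t\ge0}e^{-2\kappa t}E(t)+\int_0^\infty e^{-2\kappa t}E\,dt\le C\,\mathcal D_\kappa,\tag{3}$$
where
$$\mathcal D_\kappa=E(0)+\|g(0)\|^2+\int_0^\infty e^{-2\kappa t}\big(\|f\|^2+\|g\|^2+\|\dot g\|^2\big)dt .$$
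It is *exponentially stable* if this holds for some $\kappa<0$. The data may lie inside the layer.

### 2.3 Results

Consider a homogeneous medium filling $\mathbb R^n$. Its Christoffel matrix $P(\xi)$ is defined by $P(\xi)a\cdot b=\mathsf C(a\otimes\xi):(b\otimes\xi)$. Let $v_-$ and $v_+$ be the least and greatest phase speeds, so that $\rho v_\pm^2$ are the extreme eigenvalues of $P(\xi)$ over $|\xi|=1$.

For an orthonormal pair $(e,e')$, the roots $\tau$ of $\det P(e'+\tau e)=0$ are the *Stroh eigenvalues*. They are nonreal and occur in conjugate pairs. Define $\theta_*\in(0,\pi/2]$, the threshold $\lambda_*\in(0,\infty]$ and the *steepness* $\lambda$ by
$$\sin\theta_*=\min_{e,e',\tau}\frac{|\operatorname{Im}\tau|}{|\tau|},\qquad\lambda_*=\frac{2\sin\theta_*}{1-\sin\theta_*},\qquad\lambda=\max_r\frac{r\alpha'(r)}{\gamma+\alpha(r)} .$$

**Theorem 1 (sharp criterion).** *For a homogeneous medium filling $\mathbb R^n$ and any bounded $D$, the layer is exponentially stable if and only if $\lambda<\lambda_*$. If $\lambda>\lambda_*$, some forcing with compact support in time produces exponential growth. Moreover*
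$$\lambda_*\ge\lambda_0:=\frac{4v_-v_+}{(v_+-v_-)^2}.$$

For example, $\lambda<3$ suffices for every medium with $v_+\le3v_-$. Any damping strength $\sigma$ is allowed if the shift $\gamma$ is large enough. Isotropic media have $\lambda_*=\infty$.

For a general medium, call the layer *admissible* if one of the following holds.

- **(A)** The background is a homogeneous $\mathbb R^n$, and $\lambda<\lambda_*$.
- **(B)** The number $\varepsilon=\gamma^{-1}\max(\sigma,\max r\alpha')$ is less than $1$, and $\|\mathsf C\|_\infty\big((1+\varepsilon)^n(1-\varepsilon)^{-2}-1\big)\le c_0/2$.

For any medium and profile, (B) holds when $\gamma$ is large.

For $k>0$ put $\|u\|_k^2=\|\nabla u\|^2+k^2\|u\|^2$. We write $\|u\|_{k,U}$ for this norm over $\Omega\cap U$, and $\|F\|_{k,*}$ for the dual norm. The resulting norm of an operator between $V_D$ and $V_D'$, in either direction, is also written $\|\cdot\|_k$.

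Let $G(s)=(q+s^2M)^{-1}:V'\to V$ be the exact resolvent for $\operatorname{Re}s>0$. Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ near $\overline{B_1}$, and set
$$N(s)=|s|^{-1}\|\chi G(s)\chi\|_{|s|}.$$
Testing with $\bar s\bar u$ shows that $N(s)\le C_\delta/\operatorname{Re}s$ for $|s|\ge\delta>0$. We call the medium *nontrapping* if $N$ is bounded on $\{\operatorname{Re}s>0,\ |s|\ge\delta\}$ for each $\delta>0$. This is the usual nontrapping resolvent bound, written in energy norms. Section 7 verifies it for conical media and for smooth clamped star-shaped obstacles in any homogeneous medium.

**Theorem 2 (surfaces and scatterers).** *For every admissible layer there are $c,C,R_0>0$ with the following properties.*

- *(a) For a conical medium, (2) is exponentially stable for every bounded $D$.*
- *(b) For a nontrapping medium, (2) is exponentially stable for every bounded $D$ with $R\ge R_0$.*
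- *(c) For every medium and $R_0\le R\le\infty$, (2) is stable with every rate $\kappa\in(2e^{-cR},1]$, with constant $C\kappa^{-8}$ in (3).*

By (c) with $\kappa=1/t$, the energy grows at most polynomially up to times exponentially large in $R$, whatever the scatterer.

Put $\Lambda(s)=1$ for a nontrapping medium and $\Lambda(s)=1+1/\operatorname{Re}s$ otherwise. Put
$$p=p(s)=\frac{|s|^2}{1+|s|^2}.$$

**Theorem 3 (convergence).** *Let the layer be admissible and $f\in L^2(\Omega\cap B_2)$. Then $L_{\mathbb R^n}(s)^{-1}f=G(s)f$ in $B_2$ for $\operatorname{Re}s>0$. There are $c,C,R_0>0$ such that, if also $R\ge R_0$ and $\Lambda(s)\le e^{cR}$, then*
$$\|L_D(s)^{-1}f-G(s)f\|_{|s|,B_2}\le C\Lambda(s)^2\,p^{-1}e^{-cpR}\,\|f\|.\tag{4}$$
*Suppose now that the medium is nontrapping. Let $u_D$ and $u$ be the PML and exact solutions with zero initial data, $g=0$ and $f\in C_c^\infty((0,\infty);L^2(\Omega\cap B_2))$.*

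- *(i) If $f=\partial_t^{j+2}F$ with $F$ in the same class and $j\ge0$, then*
$$\int_0^\infty\!\!\int_{\Omega\cap B_2}|\nabla_{t,x}(u_D-u)|^2\le C_jR^{-j}\|F\|^2_{H^{j+2}(0,\infty;L^2)}.$$
- *(ii) If $n\ge3$, then $\sup_{t\ge0}\|u_D-u\|_{H^1(\Omega\cap B_2)}\le C_fR^{-b}$, with $b>0$ independent of $f$.*

Thus for nontrapping media the error is exponentially small in $R$, uniformly on each frequency range $|s|\ge\delta$. The discrete result, Theorem 4, is stated in Section 8.

## 3. Preliminaries

Constants may depend on the medium and on $\alpha,\gamma$. They do not depend on $s$ or $D$ unless we say so.

All our operators $V_D\to V_D'$ equal their transposes. Hence surjectivity implies invertibility, and so does a lower bound $\|Lu\|\ge c\|u\|$.

Let $w$ be a bounded Lipschitz function. Multiplication by $w$ has $k$-norm at most $\|w\|_\infty+\|\nabla w\|_\infty/k$ on $V_D$ and on $V_D'$. In the commutator $\langle[L,w]u,v\rangle=q_J(wu,v)-q_J(u,wv)$, the terms containing both $\nabla u$ and $\nabla v$ cancel. So
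$$\|[L,w]u\|_{k,*}\le Ck^{-1}\|\nabla w\|_\infty\|u\|_{k,\operatorname{supp}\nabla w}.\tag{5}$$

**Factoring out the dilation.** For $\operatorname{Re}s\ge0$ set
$$d_\infty=1+\frac\sigma{s+\gamma},\qquad\mu=s\,d_\infty,\qquad\eta(s)=\frac\sigma{s+\gamma+\sigma},\qquad\psi=1-\frac\alpha\sigma .$$
Then $Z_s=d_\infty\Phi_{\eta(s)}$, where $\Phi_\eta(x)=(1-\eta\psi)x$ is the identity outside $B_{R_1}$. Let $Q_\eta,M_\eta$ be the forms $q_J,M_J$ for $J=D\Phi_\eta$. Then
$$L(s)=d_\infty^{\,n-2}\big(Q_{\eta(s)}+\mu^2M_{\eta(s)}\big).\tag{6}$$
The values $\eta(s)$, together with $0$, fill the closed disc $\mathbb D$ with diameter $[0,\sigma/(\gamma+\sigma)]$. The matrices $D\Phi_\eta$ are uniformly invertible for $\eta$ near $\mathbb D$. Direct computation gives
$$1\le|d_\infty|\le1+\sigma/\gamma,\qquad|s\,\eta(s)|\le\sigma,\qquad\operatorname{Re}\mu\ge\frac{\sigma|s|^2}{|s+\gamma|^2}\ge cp.\tag{7}$$

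We have $\operatorname{Re}[\bar\mu(q+\mu^2M)(u,\bar u)]=\operatorname{Re}\mu\cdot(q+|\mu|^2M)(u,\bar u)$. Hence, with $k=|s|>0$,
$$\|u\|_k^2\le C\frac kp\,\big|(q+\mu^2M)(u,\bar u)\big|.\tag{8}$$

**Real frequencies $s$.** For real $s\ge0$, the map $Z_s$ is a bi-Lipschitz bijection of $\Omega$. It fixes $B_2$ pointwise and preserves $\Sigma,\rho,\mathsf C$. So
$$\langle L_{\mathbb R^n}(s)(u\circ Z_s),v\circ Z_s\rangle=(q+s^2M)(u,v).\tag{9}$$
Taking $s=0$ and using continuity of the coefficients, we get
$$\operatorname{Re}q_{J(s)}(u,\bar u)\ge c\|\nabla u\|^2\quad\text{for all small complex }s.\tag{10}$$
For bounded $D$, Poincaré's inequality then shows that $L_D(s)$ is invertible near $s=0$.

**Lemma 5 (frequency and time).** *Put $\langle s\rangle=(1+|s|^2)^{1/2}$.*

- *(i) Let $-\gamma/4\le\kappa\le1$. If $\|L(s)^{-1}\|_{\langle s\rangle}\le A\langle s\rangle$ for $\operatorname{Re}s>\kappa$, then (3) holds with constant $C(1+A^2)$.*
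- *(ii) If this bound holds with $\kappa=0$, then (2) is exponentially stable.*
- *(iii) Suppose $L(s_0)$ is not invertible and $\operatorname{Re}s_0\ge0$. Then some forcing with compact support in time gives $\sup_te^{-2\kappa t}E(t)=\infty$ for all $\kappa<\operatorname{Re}s_0$.*

*Proof.* The wave equation with forcing in $L^2_{\rm loc}(L^2)+H^1_{\rm loc}(V_D')$ has a unique solution in $C(V_D)\cap C^1(L^2)$, which satisfies the energy identity. Picard iteration extends this to (2), because $\mathsf K*\nabla u$ has one time derivative.

Put $g_1=g-\mathsf K*\nabla u$ and
$$\mathcal E=\tfrac12\big(M(\dot u,\dot{\bar u})+q(u,\bar u)+\|u\|^2\big)-\operatorname{Re}(g_1,\nabla\bar u)+C_1\|g_1\|^2 .$$
For large $C_1$ this is comparable to $E+\|g_1\|^2$. The energy identity gives
$$\dot{\mathcal E}\le C\big(E+\|f\|^2+\|\mathsf m*u\|^2+\|g_1\|^2+\|\dot g_1\|^2\big).$$
By Young's convolution inequality, for all $\kappa\ge-\gamma/4$,
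$$e^{-2\kappa T}\mathcal E(T)+2\max(\kappa,0)\int_0^Te^{-2\kappa t}\mathcal E\le C\mathcal D_\kappa+C\int_0^Te^{-2\kappa t}E .\tag{11}$$
Taking $\kappa$ large shows that solutions are exponentially bounded.

(i) By (11) it suffices to bound the integral in (3). Multiply $u$ by a smooth function of $t$ that vanishes near $0$ and equals $1$ for $t\ge1$. The product solves (2) with zero initial data and new forcing. The additional forcing is $O(e^{-\gamma t/2})\sup_{[0,1]}E^{1/2}$, as is the time derivative of its $g$-part. So $\mathcal D_\kappa$ grows by at most a constant factor.

The Laplace transform of the product extends holomorphically to $\operatorname{Re}s>\kappa$. There its $\langle s\rangle$-norm is at most $A(\|\hat f\|+\langle s\rangle\|\hat g\|)$, with $f,g$ the new forcing. The Paley–Wiener theorem gives the claim.

(ii) We have $\|\partial_sL(s)\|_{\langle s\rangle}\le C/\langle s\rangle$ for $\operatorname{Re}s\ge-\gamma/4$. A Neumann series therefore extends the bound, with a larger $A$, to a half-plane $\operatorname{Re}s>\kappa$ with $\kappa<0$. Apply (i).

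(iii) The operator $L(s_0)$ is not surjective. Take $F$ outside its range and use the forcing $\vartheta(t)F$, where $\vartheta\in C_c^\infty(0,\infty)$ and $\hat\vartheta(s_0)\ne0$. Take zero initial data. If $E=O(e^{2\kappa t})$ with $\kappa<\operatorname{Re}s_0$, then $L(s_0)\hat u(s_0)=\hat\vartheta(s_0)F$, a contradiction. ∎

## 4. Ellipticity

**Lemma 6.** *For a homogeneous medium in $\mathbb R^n$, the matrix $P(J(s)^{-1}\xi)$ is invertible for all $x$, all real $\xi\ne0$ and all $\operatorname{Re}s\ge0$ if and only if $\lambda<\lambda_*$. If $\lambda>\lambda_*$, invertibility fails for some $s$ with $\operatorname{Re}s>0$. Also $\lambda_*\ge\lambda_0$.*

*Proof.* Write $x=re$ and $\xi=te+t'e'$ with $(e,e')$ orthonormal. Then $J^{-1}\xi=d^{-1}te+\tilde d^{-1}t'e'$. So the matrix is singular exactly when $tt'\ne0$ and $(t/t')\,\tilde d/d$ is a Stroh eigenvalue of $(e,e')$.

The ratio $t/t'$ is an arbitrary nonzero real number, and the eigenvalues come in conjugate pairs. Hence no singularity occurs when $|\arg(d/\tilde d)|<\theta_*$. One does occur, for suitable $e$ and $\xi$, when $|\arg(d/\tilde d)|=\theta_*$.

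Put $\lambda(r)=r\alpha'/(\gamma+\alpha)$. The map $s\mapsto d/\tilde d=1+r\alpha'/(s+\gamma+\alpha)$ sends the open right half-plane onto the open disc with diameter $[1,1+\lambda(r)]$. The largest argument on the closed disc is $\arcsin\frac{\lambda(r)}{2+\lambda(r)}$. This is less than, equal to, or greater than $\theta_*$ according as $\lambda(r)$ is less than, equal to, or greater than $\lambda_*$. The first two claims follow.

For a unit vector $a\in\mathbb C^m$ write
$$P(te+t'e')a\cdot\bar a=At^2+2Btt'+A't'^2 .$$
This real quadratic form has eigenvalues in $[\rho v_-^2,\rho v_+^2]$. Therefore
$$1-\frac{B^2}{AA'}\ge\frac{4(AA'-B^2)}{(A+A')^2}\ge\Big(\frac{2v_-v_+}{v_-^2+v_+^2}\Big)^2=:\sin^2\theta_0 .\tag{12}$$
If $P(e'+\tau e)a=0$, then $A\tau^2+2B\tau+A'=0$, and the left side of (12) equals $(\operatorname{Im}\tau)^2/|\tau|^2$. Thus $\theta_*\ge\theta_0$. Finally, $2\sin\theta_0/(1-\sin\theta_0)=\lambda_0$. ∎

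**Lemma 7.** *For an admissible layer, $\eta\in\mathbb D$, $k\ge\delta>0$ and $u\in V_D$,*
$$\|u\|_k\le C_\delta\big(\|Q_\eta u\|_{k,*}+k\|u\|\big).\tag{13}$$

*Proof.* Under (B) we have $|D\Phi_\eta-I|\le\varepsilon$. Hence $\operatorname{Re}Q_\eta(u,\bar u)\ge\frac12c_0\|\nabla u\|^2$, which gives (13).

Assume (A). On fields supported in $B_2$ or in $\{r>R_1\}$, the form $Q_\eta$ equals $(1-\eta)^{n-2}q$ or $q$. For these fields (13) follows from (1).

Near the remaining closed annulus, Lemma 6 and compactness show that the symbol $P_\eta(x,\xi)$ of $Q_\eta$ satisfies $|P_\eta(x,\xi)a|\ge c|\xi|^2|a|$. Thus
$$(|\xi|^2+k^2)^{1/2}|a|\le C(|\xi|^2+k^2)^{-1/2}|P_\eta(x,\xi)a|+k|a| .$$
By Plancherel's theorem, (13) holds for frozen coefficients. The coefficients are uniformly continuous, so (13) holds for fields supported in small balls centred on the annulus.

Sum these estimates using a finite partition of unity. By (5) the commutators contribute $Ck^{-1}\|u\|_k$, which can be absorbed for $k\ge k_0$. For $\delta\le k\le k_0$ all the norms are equivalent. ∎

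We record a consequence. Let $k=|s|\ge\delta$, and suppose that $S=(Q_\eta+\mu^2M_\eta)^{-1}$ exists. Put $y=1+k^2\|S\|_{L^2\to L^2}$. Then
$$k\|Sf\|_k\le C_\delta\,y\,\|f\|,\qquad\|S\|_k\le C_\delta\,y.\tag{14}$$
Indeed, (13) gives $\|SF\|_k\le C_\delta(\|F\|_{k,*}+k\|SF\|)$. For $F\in L^2$ this is the first bound. Its transpose is $k\|SF\|\le C_\delta y\|F\|_{k,*}$, and inserting that gives the second.

## 5. The deformation estimate

**Proposition 8.** *Let the medium be conical and the layer admissible. For every $D$, $\operatorname{Re}s\ge0$ and $k=|s|\ge\delta>0$, the operator $L_D(s)$ is invertible and $\|L_D(s)^{-1}\|_k\le C_\delta k$.*

*Proof.* Fix $s$, and hence $\mu$, but let $\eta$ vary freely. Put $S(\eta)=(Q_\eta+\mu^2M_\eta)^{-1}$ where it exists. It is holomorphic in $\eta$. By (8), $S(0)$ exists and $\|S(0)\|_k\le C_\delta k$.

*Step 1: a differential equation.* Define
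$$A_\eta u=\nabla u\,X_\eta,\qquad X_\eta=(D\Phi_\eta)^{-1}\partial_\eta\Phi_\eta .$$
The vector field $X_\eta$ is bounded, supported in $\overline{B_{R_1}}$, and holomorphic in $\eta$ near $\mathbb D$. We claim that for $f,g\in L^2$,
$$\frac{d}{d\eta}\big(S(\eta)f,g\big)=\big(A_\eta S(\eta)f,g\big)+\big(f,A_\eta S(\eta)g\big).\tag{15}$$

For small real $t$, the map $\Phi_t$ is a $C^1$ diffeomorphism that preserves rays and is the identity outside $B_{R_1}$. So $U_tu=u\circ\Phi_t$ is an isomorphism of $V_D$. Since the medium is conical, a change of variables gives
$$S(t)=U_tS(0)U_t^{\mathsf T}.$$

For $u\in V_D$, the curve $t\mapsto U_tu$ is $C^1$ in $L^2$, with derivative $A_tU_tu$. This is the chain rule for smooth $u$, and it extends to $H^1(\Omega)$ by density. Hence $t\mapsto U_t^{\mathsf T}f$ is Lipschitz in $V_D'$ and weakly differentiable, with derivative $v\mapsto(f,A_tU_tv)$.

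The product rule applied to $\langle U_t^{\mathsf T}g,S(0)U_t^{\mathsf T}f\rangle$ now proves (15) for small real $\eta$. Both sides are holomorphic. So (15) holds along any segment in $\mathbb D$ that starts at $0$ and on which $S$ exists.

*Step 2: Gronwall's inequality.* Put $y(t)=1+k^2\|S(t\eta(s))\|_{L^2\to L^2}$, for $t$ in the maximal subinterval of $[0,1]$ containing $0$ on which this is defined. By (15) and the first bound in (14),
$$k^2\|S'(t\eta(s))\|_{L^2\to L^2}\le C_\delta k\,y(t).$$
Since $k|\eta(s)|\le\sigma$ by (7), we obtain
$$y(t)\le y(0)+C_\delta\sigma\int_0^ty,\qquad\text{hence}\qquad y(t)\le e^{C_\delta\sigma}y(0)\le C_\delta'k .$$
By (14), $\|S(t\eta(s))\|_k\le C_\delta''k$ on the whole interval. A Neumann series shows that the interval is both open and closed in $[0,1]$. So it contains $t=1$, and (6) finishes the proof. ∎

**Proof of Theorems 1 and 2(a).** For fixed bounded $D$, the operator $L_D(s)$ is invertible near $s=0$. Together with Proposition 8, this gives the hypothesis of Lemma 5(ii). Theorem 2(a) and the sufficiency in Theorem 1 follow.

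Suppose $\lambda\ge\lambda_*$. By Lemma 6, the symbol of $L(s_0)$ has a null vector $a$ at some $(x_0,\xi)$, with $\operatorname{Re}s_0\ge0$. If $\lambda>\lambda_*$ we can take $\operatorname{Re}s_0>0$. For $0\ne\phi\in C_c^\infty(\mathbb R^n)$ put
$$u_j(x)=\phi\big(j^{1/2}(x-x_0)\big)e^{ij\xi\cdot x}a .$$
Then $\|u_j\|_{H^1}\ge cj\|u_j\|$ for large $j$. The operator frozen at $x_0$ sends $u_j$ to a field of $H^{-1}$ norm $O(j^{1/2})\|u_j\|$. Unfreezing the continuous coefficients costs $o(j)\|u_j\|$. So $L(s_0)$ is not invertible, and Lemma 5(iii) applies. This is the instability mechanism identified for the scalar equation in [17]. ∎

## 6. Scatterers and truncation

In this section the layer is admissible and $k=|s|$. We pass from the background to the untruncated problem and then to the truncated one, as in [2, 14].

**Lemma 9.** *Let $D=\mathbb R^n$ and $\operatorname{Re}s>0$. Then $L(s)$ is invertible, and*
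$$\|L(s)^{-1}\|_k\le C_\delta k\,(1+N(s))\qquad(k\ge\delta).$$
*If $\langle F,v\rangle$ depends only on $v|_{B_2}$, then $L(s)^{-1}F=G(s)F$ in $B_2$.*

*Proof.* By (9), the last assertion holds for real $s>0$. It extends by analyticity once $L(s)$ is known to be invertible throughout $\operatorname{Re}s>0$. By Proposition 8, it therefore holds for the background operator, which we call $L^0$.

Choose smooth cutoffs $\chi_0,\chi_1,\chi_2,\chi_3=\chi$ such that $\chi_0=1$ near $\overline{B_1}$ and $\chi_{j+1}=1$ near $\operatorname{supp}\chi_j$. Fields and functionals supported outside $\overline{B_1}$ belong to both media.

Given $F\in V'$, put $u_0=(L^0)^{-1}(1-\chi_0)F$ and $u_1=(1-\chi_1)u_0$. Then
$$H:=F-Lu_1=\chi_1F+[L^0,\chi_1]u_0$$
is supported in $\operatorname{supp}\chi_1$. Proposition 8 and (5) give $\|u_1\|_k\le C_\delta k\|F\|_{k,*}$ and $\|H\|_{k,*}\le C_\delta\|F\|_{k,*}$.

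Next put $w=GH$ and $H'=-[L,\chi_2]w$. Then
$$\|\chi w\|_k\le kN\|H\|_{k,*},\qquad\|H'\|_{k,*}\le C_\delta N\|H\|_{k,*}.$$
The field $(1-\chi_2)w$ solves the unstretched background equation with source $H'$. So $u_2=(L^0)^{-1}H'$ equals $(1-\chi_2)w$ in $B_2$. In particular $u_2$ vanishes near $\overline{B_1}$, and $Lu_2=H'$.

Since $L(\chi_2w)=H-H'$, the field $u_1+\chi_2w+u_2$ solves $Lu=F$ and obeys the stated bound. Surjectivity implies invertibility. ∎

**Lemma 10.** *Let $\operatorname{Re}s\ge0$, $s\ne0$, $u\in V_D$ and $F=L_D(s)u$. Put $e(r)=\|u\|_{k,\{|x|>r\}}$. Then for $r\ge R_1$,*
$$e(r)\le C\frac kp\|F\|_{k,*}+Ce^{-cpr}\|u\|_k .$$
*The first term can be omitted if $F$ is supported in $\overline{B_2}$.*

*Proof.* Let $\ell=\ell_0/p$ with $\ell_0\ge1$, and let $w=\min(1,(|x|-r)_+/\ell)$. On the support of $w$ we have $L=d_\infty^{n-2}(q+\mu^2M)$. Apply (8) to $wu$, and use $L(wu)=wF+[L,w]u$ and (5). This gives
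$$e(r+\ell)\le\|wu\|_k\le C\frac kp\|wF\|_{k,*}+\frac C{\ell_0}e(r).$$
Here $\|wF\|_{k,*}\le2\|F\|_{k,*}$, because $p\le k$. Choose $\ell_0\ge2C$ and iterate, starting from $r=R_1$. ∎

**Lemma 11.** *There are $\delta,R_0,C>0$ such that $\|L_D(s)^{-1}\|_k\le C/k$ whenever $\operatorname{Re}s\ge0$, $0<k\le\delta$ and $R_0\le R\le\infty$.*

*Proof.* Otherwise there are $s_j\to0$, domains $D_j$ with $R_j\to\infty$, and $u_j\in V_{D_j}$ such that
$$\|u_j\|_{k_j}=1,\qquad\|L(s_j)u_j\|_{k_j,*}=o(k_j),\qquad k_j=|s_j|.$$
We pass to subsequences freely. Let $U=\Omega\cap B_{R_1+1}$.

*Step 1: $\|u_j\|_{k_j,B_{R_1}}\to0$.* The sequence $k_ju_j$ is bounded in $H^1(\Omega)$, and its gradient tends to zero. Its weak limit is a square-integrable constant, hence zero. So $k_ju_j\to0$ in $L^2(U)$.

Let $W$ be the weak limit of $\nabla u_j$. It lies in the $L^2$ closure of $\nabla V$. For compactly supported $v\in V$, the equation gives $q_{J(0)}(u_j,v)\to0$. Such $v$ are dense in $V$, and by (10) the form $q_{J(0)}$ is coercive on that closure. Hence $W=0$.

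Put $w_j=u_j$ if $\Sigma\ne\emptyset$. Otherwise let $w_j$ be $u_j$ minus its mean over $U$. By the Poincaré and Rellich theorems, $w_j$ is bounded in $H^1(U)$ and tends to zero in $L^2(U)$. Test the equation with $\phi^2\bar w_j$, where $\phi\in C_c^\infty(B_{R_1+1})$ is real and equals $1$ on $B_{R_1}$. This gives $q_{J(s_j)}(\phi w_j,\phi\bar w_j)\to0$. By (10), $\nabla u_j\to0$ in $L^2(\Omega\cap B_{R_1})$.

*Step 2: contradiction with the damping.* The coefficients of $Q_{\eta(s_j)}$ and $M_{\eta(s_j)}$ differ from their real values at $s=0$ by $O(k_j)$, and only in $B_{R_1}$. Put
$$a_j=Q_{\eta(0)}(u_j,\bar u_j),\qquad b_j=M_{\eta(0)}(u_j,\bar u_j).$$
These numbers are nonnegative, and $a_j+|\mu_j|^2b_j\ge c$. By (6) and Step 1, $a_j+\mu_j^2b_j=o(k_j)$. Multiplying by $\bar\mu_j$ and taking real parts gives $\operatorname{Re}\mu_j=o(k_j^2)$. This contradicts (7). ∎

**Proposition 12.** *There are $c,C,R_0>0$ such that*
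$$\|L_D(s)^{-1}\|_k\le C\Lambda(s)\,k/p\tag{16}$$
*whenever $R_0\le R\le\infty$, $\operatorname{Re}s>0$ and $\Lambda(s)\le e^{cR}$.*

*Proof.* Fix $\delta$ from Lemma 11. By Lemmas 9 and 11, only the case $k\ge\delta$, $R<\infty$ remains. Assume $R\ge2R_1$. Let $\theta\in C_c^\infty(B_R;[0,1])$ equal $1$ on $B_{R/2}$, with $|\nabla\theta|\le4/R$.

If $L_Du=F$, then $L_{\mathbb R^n}(\theta u)=\theta F+[L,\theta]u$. Lemma 9, (5) and Lemma 10 give
$$\|u\|_k\le\|\theta u\|_k+e(R/2)\le C\Lambda\big(k\|F\|_{k,*}+e(R/2)\big)\le C\Lambda\big(k\|F\|_{k,*}+e^{-c_1R}\|u\|_k\big)$$
for some $c_1>0$. Take $c=c_1/2$ and $R_0$ large, and absorb the last term. ∎

**Proof of Theorem 2(b), (c).** For (b), combine (16), invertibility near $s=0$, and Lemma 5(ii).

For (c), let $\operatorname{Re}s>\kappa$. Then $\Lambda\le2/\kappa\le e^{cR}$ and $k/p\le C\langle s\rangle/\kappa$. Changing from the $k$-norms to the $\langle s\rangle$-norms costs a factor $\langle s\rangle^2/k^2\le2\kappa^{-2}$. So Lemma 5(i) applies with $A=C\kappa^{-4}$. ∎

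**Proof of Theorem 3.** Exact matching is part of Lemma 9. Let $v=L_{\mathbb R^n}^{-1}f$ and $v_D=L_D^{-1}f$. By (16), both have $k$-norm at most $C\Lambda p^{-1}\|f\|$. This proves (4) when $pR\le1$.

If $pR>1$, use the identity $v_D-\theta v=-L_D^{-1}[L,\theta]v$. By (16), (5) and Lemma 10,
$$\|v_D-\theta v\|_k\le C\Lambda\,(pR)^{-1}e^{-cpR}\|v\|_k ,$$
which gives (4).

Claim (i) follows from Plancherel's theorem on $\operatorname{Re}s=\kappa\downarrow0$, because
$$p^{-1}|s|^{j+2}e^{-cpR}=\langle s\rangle^{j+2}p^{j/2}e^{-cpR}\le C_j\langle s\rangle^{j+2}R^{-j/2}.$$

For (ii) we improve the local bound at small $k$. For $n\ge3$, Hardy's inequality $\|u/\langle x\rangle\|\le C\|\nabla u\|$ holds on $V$. It follows from the one-dimensional inequality along rays in $\{r>1\}$ and Poincaré's inequality in $\Omega\cap B_2$. Hence $\|f\|_{k,*}\le C\|f\|$, and Lemma 11 gives $\|v_D\|_k\le Ck^{-1}\|f\|$.

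Test the equation with $w^2\bar v_D$, where $w=\langle x\rangle^{-a}$ and $0<a<1$. Put $Y=\|\nabla(wv_D)\|$. Since $|\nabla w|\le aw/\langle x\rangle$, (10) and Hardy's inequality give
$$cY^2\le CaY^2+C\|f\|Y+Ck^2\|wv_D\|^2 .$$
Splitting the last integral at $\langle x\rangle=k^{-1/2}$ gives
$$k^2\|wv_D\|^2\le CkY^2+k^a\|v_D\|_k^2 .$$
Fix $a$ small. For small $k$ we conclude that
$$\|v_D\|_{H^1(\Omega\cap B_2)}\le CY\le Ck^{a/2-1}\|f\|,$$
and the same bound holds for $v$.

Now invert the Laplace transform on $s=\kappa+i\omega$ and let $\kappa\downarrow0$. By the last bound, the range $|\omega|\le R^{-1/4}$ contributes $O(R^{-a/8})$ to the error. By (4), the remaining range contributes $O(R^{3/4}e^{-c\sqrt R})$. Both bounds are uniform in $t$. ∎

## 7. Nontrapping media

**Proposition 13.** *Conical media are nontrapping. So is any homogeneous medium outside a smooth clamped obstacle in $B_1$ that is star-shaped about the origin.*

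*Proof.* The first claim follows from Proposition 8 and exact matching, applied to any layer satisfying (B).

For the second we combine an auxiliary layer with the Rellich–Morawetz identity [24]. Normalize $\rho=1$ and fix $\delta\in(0,1)$. Take $\gamma=1$ and $\alpha=\sigma(1-\psi)$, with $\psi$ smooth and fixed and $\sigma\le\delta/4$ small. Then (B) holds. Until the last step, constants depend on $\delta$ but not on $\sigma$.

We know that $N$ is bounded for $\operatorname{Re}s\ge\sigma$. So let $0<\operatorname{Re}s\le\sigma$ and $k=|s|\ge\delta$. By conjugation we may assume $\operatorname{Im}s>0$. For $\eta=\eta(s)$ we then have
$$\operatorname{Im}\eta<0,\qquad|\eta|\le\sigma/k,\qquad c\sigma k\le\operatorname{Im}\mu^2\le C\sigma k .$$
Let $u\in V$ solve $(Q_\eta+\mu^2M_\eta)u=f\in L^2$. We claim that $k\|u\|\le\sigma^{-2}\|f\|$. Suppose instead that $\|f\|<\sigma^2k\|u\|$.

Elliptic regularity gives $\|\nabla u\|\le Ck\|u\|$ and $\|u\|_{H^2}\le Ck^2\|u\|$. Put $\zeta=\operatorname{Re}\mu^2$ and $f_0=-\operatorname{div}\mathsf C\nabla u+\zeta u$. Comparing with the equation for $u$ gives $\|f_0\|\le C\sigma k\|u\|$.

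Let $X=\psi x$. The derivative of $(Q_\eta+\zeta M_\eta)(u,\bar u)$ in $\eta$ at $0$, with $u$ fixed, is the real number
$$I=2\operatorname{Re}\int\mathsf C\nabla u:(\nabla\bar u\,DX)-\int\operatorname{div}X\,\big(\mathsf C\nabla u:\nabla\bar u+\zeta|u|^2\big).$$
On the boundary, $\nabla u=\partial_\nu u\otimes\nu$ and $x\cdot\nu\le0$, where $\nu$ points out of $\Omega$. Integration by parts therefore gives
$$I=2\operatorname{Re}(f_0,\nabla\bar u\,X)+\int_{\partial\Omega}(x\cdot\nu)\,P(\nu)\partial_\nu u\cdot\partial_\nu\bar u\le C\sigma k^2\|u\|^2 .$$
Taylor expansion in $\eta$ now yields
$$\sigma^2k\|u\|^2>\operatorname{Im}(f,\bar u)\ge\operatorname{Im}\mu^2\,\|u\|^2+I\operatorname{Im}\eta-C\sigma^2k\|u\|^2\ge(c\sigma-C\sigma^2)k\|u\|^2 .$$
This is impossible for small $\sigma$, which proves the claim.

Fix such a $\sigma$. By (14), $\|L_{\mathbb R^n}(s)^{-1}\|_k\le Ck$. Since $\chi L_{\mathbb R^n}^{-1}\chi=\chi G\chi$, the function $N$ is bounded. ∎

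## 8. A fully discrete scheme

Fix a bounded $D$ as in Theorem 2(a) or (b). Constants may now depend on $D$. Let $\alpha$ be smooth. Assume either (B), or that the background is a homogeneous $\mathbb R^n$ and $\lambda<\lambda_0$.

Following [15], we test with a multiplication operator. Put $\varphi_\eta=1$ in the first case and $\varphi_\eta=(1-\eta\psi)^{2-n}$ in the second. For large $C_1$, the symmetric form
$$\tilde Q_\eta(u,v)=Q_\eta(u,v)+C_1(u,\varphi_\eta^{-1}v)$$
satisfies
$$\operatorname{Re}\tilde Q_\eta(u,\varphi_\eta\bar u)\ge c\|u\|_{H^1}^2\qquad(\eta\in\mathbb D).\tag{17}$$

Under (B) this is clear. In the second case, the principal part of this form is $q$ outside the transition annulus. Inside the annulus put $w=d/\tilde d$. In the notation of (12), the real part of the symbol evaluated on $a$ is
$$\cos(\arg w)\big(At^2/|w|+|w|A't'^2\big)+2Btt'.$$
This is positive definite by (12), because $|\arg w|<\theta_0$. Gårding's inequality and a partition of unity give (17).

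Let $V_h\subset V_D$ be finite-dimensional spaces, closed under conjugation and asymptotically dense as $h\to0$. We assume the *discrete commutator property* [6]. That is, for smooth $\varphi$ and $v\in V_h$ there is $v'\in V_h$ with
$$\|\varphi v-v'\|_{H^j}\le Ch\|\varphi\|_{C^l}\|v\|_{H^j},\qquad j=0,1,$$
where $l$ is fixed. Lagrange elements of fixed degree on shape-regular meshes have this property. Define
$$\epsilon_h=\sup_{\eta\in\mathbb D,\ \|f\|\le1}\operatorname{dist}_{H^1}\big(\tilde Q_\eta^{-1}f,V_h\big).$$
By compactness $\epsilon_h\to0$. For finite elements and $H^2$-regular problems, $\epsilon_h=O(h)$.

The scheme is the Galerkin method in $V_h$ with $g=0$ and zero history. Every $\partial_t$ is replaced by the second-order backward difference $(3u^j-4u^{j-1}+u^{j-2})/(2\Delta t)$. The auxiliary equations are solved pointwise, and integrals are exact. No stabilization is added.

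**Theorem 4.** *There are $c,C,h_0>0$ such that the following holds whenever $h\le h_0$, $\Delta t\le1$ and $\epsilon_h\le c\,\Delta t^{9/8}$. The scheme is uniquely solvable, and*
$$\sum_{j=0}^\infty\|u^j\|_{H^1}^2\le C\sum_{j=0}^\infty\|f^j\|^2 .$$
*If $f^j=f(j\Delta t)$ with $f\in C_c^\infty((0,\infty);L^2)$, then*
$$\sup_{j\ge0}\|u^j-u_D(j\Delta t)\|_{H^1}\le C_f(\epsilon_h+\Delta t^2).$$

*Proof.* Let $L_h(s)$ be the Galerkin restriction of $L(s)$, and put $\omega_2(z)=(1-z)+\frac12(1-z)^2$. As in [23], the generating functions satisfy
$$L_h\big(\omega_2(z)/\Delta t\big)\sum u^jz^j=\sum f^jz^j .$$
On $|z|=1$ we have $\operatorname{Re}\omega_2=|1-z|^4/4$. The right side is subharmonic, so for $|z|\le1$,
$$\operatorname{Re}\omega_2\ge|1-z|^4/4\ge|\omega_2|^4/64 .\tag{18}$$
Put $s=\omega_2(z)/\Delta t$ and $k=\langle s\rangle$. We claim that
$$\|L_h(s)^{-1}\|_k\le Ck\qquad(|z|\le1).\tag{19}$$
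Solvability and stability then follow from Parseval's identity.

*Large real part.* We have $\|L(s)-q-s^2M\|_k\le C/k$. Testing with $\bar s\bar u$ gives (19) for $\operatorname{Re}s\ge b$, where $b$ is a fixed large number.

*Bounded real part.* If $\operatorname{Re}s\le b$, then (18) gives $k\le C\Delta t^{-3/4}$. So $k^3\epsilon_h^2$ is as small as we wish. Write $T=Q_\eta+\mu^2M_\eta=\tilde Q_\eta+W$, where the form $W$ has $L^2$ norm $O(k^2)$. Let $u\in V_h$, and let $F$ be the restriction of $Tu$ to $V_h$.

By (17) and the discrete commutator property, $\tilde Q_\eta$ satisfies a uniform inf-sup condition on $V_h$ for small $h$. Testing with the discrete approximation of $\varphi_\eta\bar u$ also gives
$$\|u\|_k\le C\big(\|F\|_{k,*}+k\|u\|\big).\tag{20}$$

We bound $\|u\|$ by the elliptic projection argument of [13]. Let $v=T^{-1}\bar u$. The continuous bound $\|T^{-1}\|_k\le Ck$ gives $\|v\|_k\le C\|u\|$, and hence $\|\tilde Q_\eta v\|_{L^2}\le Ck\|u\|$. Let $v_h$ be the $\tilde Q_\eta$-Galerkin projection of $v$. The Céa and Aubin–Nitsche lemmas give
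$$\|v-v_h\|_{H^1}\le C\epsilon_hk\|u\|,\qquad\|v-v_h\|\le C\epsilon_h^2k\|u\| .$$
In particular $\|v_h\|_k\le C\|u\|$. Therefore
$$\|u\|^2=\langle F,v_h\rangle+W(u,v-v_h)\le C\|F\|_{k,*}\|u\|+Ck^3\epsilon_h^2\|u\|^2 .$$
So $\|u\|\le C\|F\|_{k,*}$, and (20) proves (19).

*Convergence.* For $|\omega|\le\pi/\Delta t$ put $s_\omega=\omega_2(e^{-i\omega\Delta t})/\Delta t$. Then $|s_\omega|\le2|\omega|$ and $|s_\omega-i\omega|\le C|\omega|^3\Delta t^2$. By (19), Céa's lemma and the resolvent identity, there is a fixed $l'$ with
$$\|L_h(s_\omega)^{-1}-L(i\omega)^{-1}\|_{L^2\to H^1}\le C\langle\omega\rangle^{l'}(\epsilon_h+\Delta t^2).$$
Poisson summation gives $\Delta t\sum f^je^{-i\omega j\Delta t}=\hat f(i\omega)+O(\Delta t^\infty)$ on this range, and $\hat f(i\omega)$ decays rapidly. Comparing the Fourier inversion formulas for $u^j$ and $u_D(j\Delta t)$ gives the error bound, uniformly in $j$. ∎

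## 9. What remains open

For trapping scatterers, Theorem 2(c) allows an exponentially small growth rate, and I do not know when it can be removed. Our constants grow with $\sigma$, so convergence is obtained by increasing $R$, and the rate (4) degenerates at zero frequency. Theorem 4 uses the damping of the implicit time step and does not cover explicit schemes. The best choice of parameters in practice has not been studied here.
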